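\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{An Exact One-Point Blowup for an Averaged Three-Dimensional
Navier-Stokes Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coiculescu proved that for $1<\alpha<5/4$ there is an energy-conserving average
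$C$ of the Euler bilinear operator such that a solution of
$\partial_tu+(-\Delta)^\alpha u+C(u,u)=0$ on $\R^3$ blows up from Schwartz data
on a set of Hausdorff dimension at most $5-4\alpha$. We give a short,
self-contained proof, valid for all $0<\alpha<5/4$, in which the singular set is
one point. The solution is written down as a lacunary series in $e^t$, and the
equation is verified by polynomial algebra. We also prove directly that $C$ is
an average, so that no part of Tao's blowup theorem is assumed.
\end{abstract}

\section{Introduction}

The unforced Navier-Stokes equations on $\R^3$ with dissipation exponent
$\alpha>0$ are
$$\partial_tu+(-\Delta)^\alpha u+(u\cdot\nabla)u+\nabla p=0,\qquad
\dv u=0,\qquad u(0)=u_0,$$
where $(-\Delta)^\alpha$ has symbol $|\xi|^{2\alpha}$. The classical case is
$\alpha=1$. For $\alpha\ge5/4$ the energy identity is strong enough to keep
solutions smooth \cite{L}. Below this exponent, partial regularity theory limits
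the size of a possible singular set. The basic result for $\alpha=1$ is due to
Caffarelli, Kohn, and Nirenberg \cite{CKN}. For $1<\alpha<5/4$, Katz and
Pavlovi\'c \cite{KP} bounded the dimension of the singular set at the first
blowup time by $5-4\alpha$; see \cite{CDM,O} for stronger versions.

In the opposite direction, Tao \cite{T} proved blowup at $\alpha=1$ after
replacing the Euler bilinear operator
$$\cE(f,g)=\tfrac12\mathbb{P}\big((f\cdot\nabla)g+(g\cdot\nabla)f\big),$$
where $\mathbb P$ is the Leray projection, by an average that still conserves
energy. We recall his definition. Put $\Rot_Rf(x)=Rf(R^{-1}x)$ for $R\in SO(3)$
and $\Dil_sf(x)=s^{3/2}f(sx)$ for $s>0$. A \emph{symbol of order zero} is a
smooth function $m:\R^3\setminus\{0\}\to\mathbb C$ with
$m(-\xi)=\overline{m(\xi)}$ whose seminorms
$[m]_k=\sup_\xi|\xi|^k|\nabla^km(\xi)|$ are all finite. Its Fourier multiplier
is denoted $\Op(m)$. An operator $C$ is an \emph{averaged version of $\cE$} if
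\begin{equation}\label{AVG}
\begin{gathered}
\ip{C(f_1,f_2)}{f_3}=\int_\Omega
\ip{\cE(J_{1,\omega}f_1,J_{2,\omega}f_2)}{J_{3,\omega}f_3}\,d\mu(\omega),\\
J_{j,\omega}=\Op(m_{j,\omega})\Rot_{R_{j,\omega}}\Dil_{s_{j,\omega}},
\end{gathered}
\end{equation}
for all $f_j$ in the space $H^{10}_{df}$ of divergence-free $H^{10}$ fields.
Here $(\Omega,\mu)$ is a probability space, all data are measurable in $\omega$,
the $s_{j,\omega}$ lie in a compact subset of $(0,\infty)$, and every product
$[m_{1,\omega}]_{k_1}[m_{2,\omega}]_{k_2}[m_{3,\omega}]_{k_3}$ is integrable.
The averaged equation is
\begin{equation}\label{EQ}
\partial_tu+(-\Delta)^\alpha u+C(u,u)+\nabla p=0,\qquad \dv u=0,\qquad u(0)=u_0.
\end{equation}
Our operators take divergence-free values, so we may take $p=0$. Write
$A=(-\Delta)^\alpha$. As in \cite{C,T}, a \emph{solution} on $[0,T)$ means a
mild solution, that is, a continuous map $u:[0,T)\to H^{10}_{df}$ with
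\begin{equation}\label{MILD}
u(t)=e^{-tA}u_0-\int_0^te^{-(t-s)A}C(u(s),u(s))\,ds.
\end{equation}
The \emph{singular set} $S_T$ consists of the points $x$ for which there is no
cylinder $B(x,r)\times(T-r^2,T)$ on which every spatial derivative of $u$ is
bounded.

Coiculescu \cite{C} showed that blowup and the Katz-Pavlovi\'c bound can hold
for the same averaged equation. His main theorem, \cite[Theorem 1.1]{C}, is the
following statement for $1<\alpha<5/4$, with the dimension bound as its
conclusion about $S_T$.

\begin{theorem}\label{MAIN}
Let $0<\alpha<5/4$. There are a symmetric averaged version $C$ of $\cE$
satisfying
\begin{equation}\label{CANCEL}
\ip{C(f,f)}{f}=0\qquad\text{for all }f\in H^{10}_{df},
\end{equation}
and a divergence-free Schwartz field $u_0$, such that Equation \eqref{EQ} has no
global solution. At the time $T$ of first blowup, $S_T=\{0\}$. In particular
$S_T$ is closed and has Hausdorff dimension at most $5-4\alpha$.
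\end{theorem}

The proof in \cite{C} has three substantial parts. The first is a partial
regularity theorem for a general class of ``amenable'' operators, obtained by
the covering and barrier method of \cite{KP,O}. The second is Tao's analysis of
an infinite system of ordinary differential equations, which, as noted in
\cite{T}, tolerates any $\alpha<5/4$. The third is Tao's theorem that local
cascade operators are averages of $\cE$. We use none of the three. The theorem
on amenable operators is a separate result, and we do not reprove it.

Throughout, vector fields are real, $\ip{\cdot}{\cdot}$ is the $L^2$ pairing,
$\hat f(\xi)=(2\pi)^{-3/2}\int e^{-ix\cdot\xi}f(x)\,dx$, and $K$ denotes a
constant that may change from line to line. We fix $0<\alpha<5/4$ and set
$$\lambda=2^{1/(2\alpha)},\qquad D=\Dil_\lambda,\qquad q=2^{1-5/(4\alpha)}.$$
Then $D$ is unitary on $L^2$, and
\begin{equation}\label{SCALE}
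AD=2DA,\qquad \lambda^{5/2}q=2,\qquad 0<q<1.
\end{equation}
We work with the following variant of Tao's local cascade operators.

\begin{definition}\label{DEF}
Let $\cH$ be the space of vector fields $a$ with
$\hat a\in C_c^\infty(\R^3\setminus\{0\})$ and $\curl a=(-\Delta)^{1/2}a$. A
\textbf{helical cascade operator} is a finite sum of operators
\begin{equation}\label{BASIC}
(f,g)\mapsto\sum_{n\in\Z}\lambda^{5n/2}\ip{f}{D^na_1}\ip{g}{D^na_2}D^na_3,
\qquad a_1,a_2,a_3\in\cH.
\end{equation}
\end{definition}

The fields in $\cH$ are Schwartz and divergence-free, and $\cH$ is preserved by
$A$, rotations, and dilations. All the wavelets $D^na_3$ in Equation
\eqref{BASIC} are centered at the origin. This makes partial regularity a direct
consequence of the energy bound.

\begin{theorem}\label{PR}
Let $C$ be a helical cascade operator satisfying Equation \eqref{CANCEL}, and
let $u$ be any solution on $[0,T)$, $T<\infty$, with Schwartz initial data. Then
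$S_T\subset\{0\}$, with equality if $\|u(t)\|_{H^{10}}$ is unbounded.
\end{theorem}

The main new step is the blowup. We choose the solution first, in the form
\begin{equation}\label{SOL}
u(t)=U(e^{t-1}),\qquad U(z)=w(z)+\sum_{n\ge0}q^nD^nv(z^{2^n}),
\end{equation}
where $v$ and $w$ are Laurent polynomials with four coefficients each, all in
$\cH$. The powers of $z$ in this series can be read off from $u$ by linear
functionals. Since products of powers are powers, $\partial_tu+Au$ is then a
quadratic function of $u$. What remains is to make this function conserve
energy. That comes down to the positivity of two explicit polynomials, which
follows from $q<1$.

We now describe what is borrowed. The form \eqref{BASIC} is Tao's, as are the
``rotor gates'' on which Equation \eqref{GATES} is modeled and the idea of
isolating one frequency triangle in $\cE$ and summing over scales. He also
remarks in \cite{T} that his solution blows up at the spatial origin. The
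strategy of prescribing a singular solution and fitting a nonlinearity to it
appears in his work on wave systems \cite{T2}. The helical decomposition and the
triad formula \eqref{TRIAD} are classical \cite{CM,W}, and Lemma \ref{REPRO} is
a variant of Calder\'on's reproducing formula.

Several authors have sought simpler blowup models with an energy identity. The
model of Jin and Zhou \cite{JZ} requires dimension at least five. Palasek
\cite{P} treats an Obukhov shell model in the whole supercritical range, with a
smooth force and super-exponentially spaced shells. Cheskidov, Dai, and Palasek
\cite{CDP} announce unforced blowup for a mixed shell model near the parameter
corresponding to $\alpha=1$, with the proof to appear separately. OpenAI's
blowup construction for the true equations, simplified by Lei and Ren \cite{LR},
also uses a force. None of these results gives Theorem \ref{MAIN}, and we know
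of no earlier proof of it that avoids Tao's dynamical analysis.

Section 2 proves Theorem \ref{PR}. Section 3 constructs $v$ and $w$. In Section
4 we define $C$, verify the equation, and show that $C$ is an average. Section 5
contains four elementary lemmas, which do not depend on Sections 2--4.

\section{Partial Regularity}

\subsection{Energy and Uniqueness}

For $a\in\cH$, the location of the support of $\hat a$ gives
\begin{equation}\label{COEFF}
|\ip{g}{D^na}|\le K\min(1,\lambda^{-3n})\|g\|_{H^3}.
\end{equation}
Hence the series \eqref{BASIC} converges absolutely in $L^2$, and every helical
cascade operator satisfies
\begin{equation}\label{BILIN}
\|C(f,g)\|_2\le K\|f\|_2\|g\|_{H^3}.
\end{equation}
If $u$ is a solution, then $Au$ and $C(u,u)$ are continuous in time with values
in $L^2$. So $u$ is $C^1$ with values in $L^2$ and $\partial_tu+Au+C(u,u)=0$.
When Equation \eqref{CANCEL} holds, pairing with $u$ gives
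\begin{equation}\label{ENERGY}
\|u(t)\|_2\le\|u_0\|_2.
\end{equation}
When $C$ is symmetric, $C(u,u)-C(\tilde u,\tilde u)=C(u-\tilde u,u+\tilde u)$.
Equations \eqref{MILD} and \eqref{BILIN} and Gronwall's inequality for
$\|u-\tilde u\|_2$ then show that two solutions with the same data agree as long
as both exist.

\subsection{Regularity Away from the Origin}

\begin{proof}[Proof of Theorem \ref{PR}]
Let $a\in\cH$. On the support of $\hat a$, the $k$th derivatives of
$e^{-s|\xi|^{2\alpha}}$ are at most $K(1+s)^ke^{-cs}$ with $c>0$. Thus
$\{e^{-sA}a:s\ge0\}$ is bounded in the Schwartz space. Since
$e^{-sA}D^n=D^ne^{-2^nsA}$, for each $k\ge0$ we have
$$|\nabla^ke^{-sA}D^na(x)|\le K\lambda^{(3/2+k)n}(1+\lambda^n|x|)^{-5-k},$$
uniformly in $s\ge0$ and $n\in\Z$. By Equation \eqref{ENERGY}, the coefficients
$\ip{u(s)}{D^na}$ are bounded uniformly in $s$ and $n$. So for $x\ne0$ and
$t<T$, Equation \eqref{MILD} gives
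\begin{equation}\label{AWAY}
|\nabla^k(u(t)-e^{-tA}u_0)(x)|
\le K\sum_{n\in\Z}\frac{\lambda^{(4+k)n}}{(1+\lambda^n|x|)^{5+k}}
\le K|x|^{-4-k}.
\end{equation}
The field $e^{-tA}u_0$ is bounded in every $H^k$, uniformly in $t$. Hence
$S_T\subset\{0\}$.

Equation \eqref{AWAY} also bounds $u(t)$ in $H^{10}(\{|x|>r\})$ for each $r>0$.
If $0\notin S_T$, it follows that $u(t)$ is bounded in $H^{10}(\R^3)$.
\end{proof}

\section{Identities for the Local Energy}

In the variable $z=e^{t-1}$, the operator $\partial_t+A$ becomes
$$\cL=z\partial_z+A.$$
For a Laurent polynomial $f(z)$ with coefficients in $\cH$, we write $f_j$ for
the coefficient of $z^j$.

\subsection{The Energy Flux}

We prescribe the rate at which $w$ passes energy to $v$ to be
$$\Pi(z)=z^2-q^2z^4.$$
By scaling, $v$ should pass energy to the next term of the series \eqref{SOL} at
the rate $2q^2\Pi(z^2)$.

\begin{proposition}\label{PROFILES}
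There are $A$-invariant subspaces $V,W\subset\cH$ such that the spaces $D^nV$,
$D^nW$ $(n\in\Z)$ are mutually orthogonal, and Laurent polynomials
$$v(z)=\sum_{j=1}^4z^jv_j,\qquad w(z)=\sum_{j=-1}^2z^jw_j,$$
with linearly independent coefficients in $V$ and $W$ respectively, such that
\begin{equation}\label{FLUX}
\ip{\cL v(z)}{v(z)}=\Pi(z)-2q^2\Pi(z^2),\qquad \ip{\cL w(z)}{w(z)}=-\Pi(z).
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu=q^{-2/3}-1$, which is positive because $q<1$. This is the only place
where the construction needs $\alpha<5/4$. Define
$$E_v(z)=\frac{z^2}{1+\nu}-\frac{3q^2z^4}{2+\nu}+\frac{2q^4z^8}{4+\nu},\qquad
E_w(z)=\frac1{q^4z^2}-\frac{z^2}2+\frac{q^2z^4}3.$$
These are chosen so that
\begin{equation}\label{SCALAR}
\begin{aligned}
(\tfrac12z\partial_z+\nu)E_v&=z^2-3q^2z^4+2q^4z^8=\Pi(z)-2q^2\Pi(z^2),\\
(\tfrac12z\partial_z+1)E_w&=-\Pi(z).
\end{aligned}
\end{equation}
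The sextic polynomials $z^{-2}E_v$ and $z^2E_w$ are strictly positive on $\R$.
Indeed, with $s=q^{4/3}z^2$,
$$(1+\nu)z^{-2}E_v=1-\frac{3s}{2+\nu}+\frac{2+2\nu}{4+\nu}s^3
\ge1-\frac{3s}2+\frac{s^3}2=\frac{(1-s)^2(2+s)}2,$$
and the inequality is strict when $s>0$. With $r=q^2z^2$ we have
$q^4z^2E_w=1-r^2/2+r^3/3\ge5/6$. By Lemma \ref{SOS}, there are two bases
$(\sigma_j)$ and $(\tau_j)$ of the real polynomials of degree at most three with
$$z^{-2}E_v=\sum_{j=1}^4\sigma_j^2,\qquad z^2E_w=\sum_{j=1}^4\tau_j^2.$$

Lemma \ref{MODES} provides unit vectors $e_1,\dots,e_8\in\cH$ such that all the
$D^ne_j$ have pairwise disjoint Fourier supports, with $\ip{Ae_j}{e_j}=\nu$ for
$j\le4$ and $\ip{Ae_j}{e_j}=1$ for $j\ge5$. Let $V$ consist of the fields in
$\cH$ whose Fourier support lies in the union of those of $e_1,\dots,e_4$.
Define $W$ in the same way from $e_5,\dots,e_8$. These spaces have the stated
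properties. Set
$$v(z)=z\sum_{j=1}^4\sigma_j(z)e_j,\qquad
w(z)=z^{-1}\sum_{j=1}^4\tau_j(z)e_{4+j}.$$
The coefficients are linearly independent because $(\sigma_j)$ and $(\tau_j)$
are bases. By the disjointness of the supports,
$$\|v\|_2^2=E_v,\qquad\ip{Av}{v}=\nu E_v,\qquad\|w\|_2^2=\ip{Aw}{w}=E_w.$$
So Equation \eqref{FLUX} is the same as Equation \eqref{SCALAR}.
\end{proof}

Let $(v_j^*)$ and $(w_j^*)$ be the dual bases of $(v_j)$ and $(w_j)$ within
their respective spans. Then $v_j^*\in V$, $w_j^*\in W$, and
\begin{equation}\label{READ}
\ip{v(z)}{v_j^*}=z^j\quad(1\le j\le4),\qquad
\ip{w(z)}{w_j^*}=z^j\quad(-1\le j\le2).
\end{equation}

\subsection{The Nonlinear Term}

The nonlinearity has to cancel $\cL U$. The next lemma lets us regroup $\cL U$
into pieces that are separately orthogonal to $U$. It also removes the term of
$\cL v$ that is linear in $z$, which we must do because $z$ is not a product of
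two of the powers occurring in $v$.

\begin{lemma}\label{REGROUP}
There is a polynomial $h(z)=zh_1+z^2h_2$, with $h_1,h_2\in V$, such that
$$F(z):=\cL v(z)-h(z)+2qDh(z^2),\qquad G(z):=\cL w(z)+h(z)$$
have the form $F=\sum_{j=2}^4z^jF_j$ and $G=\sum_{j=-1}^2z^jG_j$, with
$F_j\in V\oplus DV$ and $G_j\in W\oplus V$, and satisfy
\begin{equation}\label{ORTH}
\ip{F(z)}{v(z)+qDv(z^2)}=0,\qquad\ip{G(z)}{w(z)+v(z)}=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $h_1=(1+A)v_1$ be the coefficient of $z$ in $\cL v$. Then $F$ and $G$ have
the stated form for any $h_2\in V$. Comparing coefficients of $z^2$ in Equation
\eqref{FLUX} gives $\ip{h_1}{v_1}=1$. Therefore
$$\Pi(z)-z\ip{h_1}{v(z)}=z^2(c_1z+c_2z^2+c_3z^3)$$
for some real $c_j$. Take $h_2=c_1v_1^*+c_2v_2^*+c_3v_3^*$, so that
$\ip{h(z)}{v(z)}=\Pi(z)$. Since $W$, $V$, and $DV$ are mutually orthogonal, the
two pairings in Equation \eqref{ORTH} equal
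$$\ip{\cL v}{v}-\Pi(z)+2q^2\Pi(z^2)\qquad\text{and}\qquad
\ip{\cL w}{w}+\Pi(z).$$
Both vanish by Equation \eqref{FLUX}.
\end{proof}

\section{Partial Regularity and Blowup}

\subsection{An Exact Solution}

Define two linear maps of finite rank,
$$\Phi f=\sum_{j=2}^4\ip{f}{v_{j-1}^*}F_j,\qquad
\Psi f=\sum_{j=-1}^2\ip{f}{w_j^*}G_j,$$
and two quadratic maps,
\begin{equation}\label{GATES}
\begin{aligned}
Q_V(f)&=\ip{f}{v_1^*}\Phi f-\ip{f}{\Phi f}v_1^*,\\
Q_W(f)&=\ip{f}{w_0^*}\Psi f-\ip{f}{\Psi f}w_0^*.
\end{aligned}
\end{equation}
Let $C$ be the symmetric bilinear operator determined by
\begin{equation}\label{OPERATOR}
C(f,f)=-\sum_{n\in\Z}\lambda^{5n/2}D^n(Q_V+Q_W)(D^{-n}f).
\end{equation}
Both $Q_V$ and $Q_W$ are finite sums of terms $\ip f{a_1}\ip f{a_2}a_3$ with
$a_j\in\cH$. So $C$ is a helical cascade operator. For every $f\in L^2$,
Equation \eqref{GATES} gives $\ip{Q_V(f)}f=\ip{Q_W(f)}f=0$. So $C$ satisfies the
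cancellation identity \eqref{CANCEL}.

\begin{theorem}\label{BLOWUP}
For this operator $C$, the field $u$ in Equation \eqref{SOL} is a solution on
$[0,1)$ with divergence-free Schwartz initial data, and
$\|u(t)\|_{H^3}\to\infty$ as $t\to1$.
\end{theorem}

\begin{proof}
Write $z_n=z^{2^n}$. Each Schwartz seminorm of $D^nv_j$ grows at most
exponentially as $n\to\infty$, while $z_n$ decays doubly exponentially for
$0<z<1$. Hence the series for $U$ and all its $z$-derivatives converge in the
Schwartz space, locally uniformly on $(0,1)$. In particular $u$ is a smooth
curve of divergence-free Schwartz fields on $[0,1)$. To see that it is a
solution, it suffices to check that $\cL U+C(U,U)=0$.

Using $AD=2DA$ and then Lemma \ref{REGROUP}, in which the terms containing $h$
telescope, we find
\begin{equation}\label{LINEAR}
\begin{aligned}
\cL U(z)&=\cL w(z)+\sum_{n\ge0}(2q)^nD^n(\cL v)(z_n)\\
&=G(z)+\sum_{n\ge0}(2q)^nD^nF(z_n).
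\end{aligned}
\end{equation}
Next we evaluate $Q_V$ and $Q_W$ at $f=D^{-n}U(z)$.

If $n<0$, then $f\perp V$, so $Q_V(f)=0$. If $n\ge0$, the component of $f$ in
$V\oplus DV$ is $q^n\big(v(z_n)+qDv(z_n^2)\big)$. Equations \eqref{READ} and
\eqref{ORTH} give
$$\ip f{v_1^*}=q^nz_n,\qquad\Phi f=q^nz_n^{-1}F(z_n),\qquad\ip f{\Phi f}=0.$$
Thus $Q_V(f)=q^{2n}F(z_n)$.

If $n\ne0$, then $f\perp W$, so $Q_W(f)=0$. If $n=0$, the component of $f$ in
$W\oplus V$ is $w(z)+v(z)$. The same two equations give
$$\ip f{w_0^*}=1,\qquad\Psi f=G(z),\qquad\ip f{\Psi f}=0.$$
Thus $Q_W(f)=G(z)$.

Since $\lambda^{5/2}q^2=2q$, substituting into Equation \eqref{OPERATOR} shows
that $-C(U,U)$ equals the last line of Equation \eqref{LINEAR}. So $u$ is a
solution.

Finally, $\ip{U(z)}{D^nv_1^*}=q^nz_n$ for every $n\ge0$. Equation \eqref{COEFF}
gives
$$\liminf_{z\to1}\|U(z)\|_{H^3}\ge K^{-1}(q\lambda^3)^n\ge K^{-1}2^n,$$
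and $n$ is arbitrary.
\end{proof}

\begin{remark}
For $\alpha>1/2$, summing the series \eqref{SOL} with
$q\lambda^{3/2}=2^{1-1/(2\alpha)}$ gives
$\|u(t)\|_\infty\le K(1-t)^{-1+1/(2\alpha)}$. This is the scale-invariant, or
Type I, rate, whereas the blowup in \cite{T} is of Type II. Our argument says
nothing about the stability of the solution.
\end{remark}

\subsection{Cascade Operators as Averages}

Let $\Gamma=SO(3)\times(0,\infty)$. For $\gamma=(R,s)\in\Gamma$ put
$\rho_\gamma=\Rot_R\Dil_s$ and $d\gamma=4\pi\,dR\,ds/s$, where $dR$ is the Haar
probability measure.

\begin{theorem}\label{AVERAGE}
Every helical cascade operator is an averaged version of $\cE$.
\end{theorem}

\begin{proof}
It suffices to obtain Equation \eqref{AVG} with a finite measure, since the
total mass can be absorbed into one symbol. Taking disjoint unions of measure
spaces, we may then assume that $C$ is a single operator \eqref{BASIC}.

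By Lemma \ref{ONETRIAD} there are $b_1,b_2,b_3\in\cH$ with
\begin{equation}\label{DIAG}
\ip{\cE(D^{n_1}b_1,D^{n_2}b_2)}{D^{n_3}b_3}=
\begin{cases}\lambda^{5n_3/2}&\text{if }n_1=n_2=n_3,\\
0&\text{otherwise.}\end{cases}
\end{equation}
Apply Lemma \ref{REPRO} to each pair $(a_j,b_j)$. It gives symbols
$m_{j,\gamma}(\xi)$, smooth and compactly supported on
$\Gamma\times(\R^3\setminus\{0\})$, and hence vanishing for $\gamma$ outside a
compact set $\Gamma_0$, such that
$$\int_{\Gamma_0}\Op(m_{j,\gamma})\rho_\gamma f\,d\gamma=\ip f{a_j}b_j$$
for Schwartz $f$. Put
$M_{j,\gamma}(\xi)=\sum_{n\in\Z}m_{j,\gamma}(\lambda^{-n}\xi)$. A bounded number
of terms are nonzero at each $\xi$, and the seminorms $[\,\cdot\,]_k$ are
dilation invariant. So $M_{j,\gamma}$ is a symbol of order zero, bounded and
continuous in $\gamma$ in each seminorm. Conjugating the last identity by $D^n$,
which commutes with $\rho_\gamma$, and summing over $n$ gives
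$$\int_{\Gamma_0}J_{j,\gamma}f\,d\gamma=\sum_{n\in\Z}\ip f{D^na_j}D^nb_j,
\qquad J_{j,\gamma}:=\Op(M_{j,\gamma})\rho_\gamma.$$
For Schwartz $f$, the integral and the sum converge absolutely in $H^{10}$. The
form $\ip{\cE(\cdot,\cdot)}{\cdot}$ is bounded on $(H^{10})^3$, so we may insert
these three expressions into it. By Equation \eqref{DIAG},
\begin{multline*}
\int_{\Gamma_0^3}
\ip{\cE(J_{1,\gamma_1}f_1,J_{2,\gamma_2}f_2)}{J_{3,\gamma_3}f_3}
\,d\gamma_1d\gamma_2d\gamma_3\\
=\sum_{n\in\Z}\lambda^{5n/2}\prod_{j=1}^3\ip{f_j}{D^na_j}
=\ip{C(f_1,f_2)}{f_3}.
\end{multline*}
This is Equation \eqref{AVG} for Schwartz fields. It extends to $H^{10}$ by
continuity.
\end{proof}

\begin{remark}
The definition of an average is worded in \cite{C} with Schwartz symbols,
Schwartz fields $f_j$, and no moment condition. That version holds too. Make $n$
a further random variable with probabilities $c_n>0$, use the symbols
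$m_{j,\gamma_j}(\lambda^{-n}\xi)$, and divide the first of them by $c_n$. The
integral converges absolutely for Schwartz fields and has the same value.
\end{remark}

\begin{proof}[Proof of Theorem \ref{MAIN}]
The operator $C$ in Equation \eqref{OPERATOR} is symmetric and satisfies
Equation \eqref{CANCEL}. It is an averaged version of $\cE$ by Theorem
\ref{AVERAGE}. Take $u_0=U(e^{-1})$. By the uniqueness shown in Section 2.1, any
solution with this initial value agrees before time $1$ with the solution of
Theorem \ref{BLOWUP}, whose $H^{10}$ norm tends to infinity. So there is no
global solution, and the time of first blowup is $T=1$. Theorem \ref{PR} gives
$S_T=\{0\}$.
\end{proof}

\section{Technical Lemmas}

\subsection{Positive Polynomials}

The following fact is standard.

\begin{lemma}\label{SOS}
A real polynomial $P$ of degree six that is strictly positive on $\R$ is the sum
of the squares of four linearly independent real polynomials of degree at most
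three.
\end{lemma}

\begin{proof}
Let $Z=(1,z,z^2,z^3)$. For small $\epsilon>0$ the polynomial $P-\epsilon|Z|^2$
has degree six and is strictly positive on $\R$. Pairing its conjugate roots, we
write it as $|Y\cdot Z|^2$ for real $z$, with $Y\in\mathbb C^4$. Hence
$$P=\epsilon|Z|^2+(\operatorname{Re}Y\cdot Z)^2+(\operatorname{Im}Y\cdot Z)^2
=Z\cdot MZ$$
with $M$ real, symmetric, and positive definite. The four entries of $M^{1/2}Z$
are the required polynomials.
\end{proof}

\subsection{Helical Vector Fields}

The dot product on $\mathbb C^3$ is taken to be bilinear. For $\xi\ne0$, the
Hermitian map $X\mapsto i\xi\times X$ has the simple eigenvalues $0$ and
$\pm|\xi|$. Let $\ell_\xi$ be the eigenline for $|\xi|$ and $P_\xi$ the
orthogonal projection onto it. Then $P_\xi$ is smooth in $\xi$ and
$P_{-\xi}=\overline{P_\xi}$. The condition $\curl a=(-\Delta)^{1/2}a$ says that
$\hat a(\xi)\in\ell_\xi$. So for $X\in\mathbb C^3$ and real
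$\chi\in C_c^\infty(\R^3\setminus\{0\})$, the formula
\begin{equation}\label{PACKET}
\hat b(\xi)=\chi(\xi)P_\xi X+\chi(-\xi)P_\xi\overline X
\end{equation}
defines a real field $b\in\cH$.

\begin{lemma}\label{MODES}
Given $\nu_1,\dots,\nu_8>0$, there are $e_1,\dots,e_8\in\cH$ with $\|e_j\|_2=1$
and $\ip{Ae_j}{e_j}=\nu_j$ such that the fields $D^ne_j$ $(n\in\Z$,
$1\le j\le8)$ have pairwise disjoint Fourier supports.
\end{lemma}

\begin{proof}
Choose eight disjoint open double cones with vertex at the origin. Equation
\eqref{PACKET} gives a unit vector in $\cH$ with Fourier support in the part of
the $j$th cone where $1<|\xi|<\lambda$. Applying $\Dil_s$ to it preserves the
norm and the disjointness, and multiplies $\ip{Ae_j}{e_j}$ by $s^{2\alpha}$.
Choose $s$ separately for each $j$.
\end{proof}

\subsection{A Reproducing Formula}

As in Section 4.2, $\gamma=(R,s)$ ranges over $\Gamma=SO(3)\times(0,\infty)$,
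with $\rho_\gamma=\Rot_R\Dil_s$ and $d\gamma=4\pi\,dR\,ds/s$.

\begin{lemma}\label{REPRO}
For $a,b\in\cH$ let
$m_\gamma(\xi)=|\xi|^3\,\hat b(\xi)\cdot\overline{\widehat{\rho_\gamma a}(\xi)}$.
This function is smooth and compactly supported on
$\Gamma\times(\R^3\setminus\{0\})$, it satisfies
$m_\gamma(-\xi)=\overline{m_\gamma(\xi)}$, and for every Schwartz field $f$,
$$\int_\Gamma\Op(m_\gamma)\rho_\gamma f\,d\gamma=\ip fa\,b.$$
\end{lemma}

\begin{proof}
The first two claims follow from
$\widehat{\rho_\gamma a}(\xi)=s^{-3/2}R\hat a(R^{-1}\xi/s)$ and the fact that
$a$ and $b$ are real. Fix $\xi\ne0$ and let
$$I=\int_\Gamma m_\gamma(\xi)\widehat{\rho_\gamma f}(\xi)\,d\gamma.$$
The rotation $R_\theta$ by the angle $\theta$ about $\xi$ has generator
$X\mapsto|\xi|^{-1}\xi\times X$, so it acts on $\ell_\xi$ as $e^{-i\theta}$.
Replacing $R$ by $R_\theta R$ preserves $d\gamma$, multiplies $m_\gamma(\xi)$ by
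$e^{i\theta}$, and applies $R_\theta$ to $\widehat{\rho_\gamma f}(\xi)$. Thus
$R_\theta I=e^{-i\theta}I$ for all $\theta$, which means that $I\in\ell_\xi$.

We may therefore apply $P_\xi$ under the integral. Since $\ell_\xi$ is a line,
$$(Y\cdot\overline X)P_\xi Z=(Z\cdot\overline X)Y\qquad
\text{for }X,Y\in\ell_\xi,\ Z\in\mathbb C^3.$$
Taking $X=\widehat{\rho_\gamma a}(\xi)$, $Y=\hat b(\xi)$, and
$Z=\widehat{\rho_\gamma f}(\xi)$, we obtain
$$I=\hat b(\xi)\int_\Gamma\frac{|\xi|^3}{s^3}
\big(\hat f\cdot\overline{\hat a}\big)\Big(\frac{R^{-1}\xi}s\Big)\,d\gamma
=\hat b(\xi)\int_{\R^3}\hat f\cdot\overline{\hat a}\,d\eta
=\ip fa\,\hat b(\xi),$$
by polar coordinates and Plancherel's theorem.
\end{proof}

\subsection{An Isolated Triad}

\begin{lemma}\label{ONETRIAD}
There are $b_1,b_2,b_3\in\cH$ satisfying Equation \eqref{DIAG}.
\end{lemma}

\begin{proof}
Applying $D$ to all three arguments multiplies $\ip{\cE(f_1,f_2)}{f_3}$ by
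$\lambda^{5/2}$, so we may assume $n_3=0$. From
$2\cE(f_1,f_2)=\mathbb P(\curl f_1\times f_2+\curl f_2\times f_1)$ we get, for
$f_j\in\cH$,
\begin{equation}\label{TRIAD}
\ip{\cE(f_1,f_2)}{f_3}=\frac1{2(2\pi)^{3/2}}\iint(|\eta_1|-|\eta_2|)
\det\big(\hat f_1(\eta_1),\hat f_2(\eta_2),\hat f_3(\eta_3)\big)\,
d\eta_1d\eta_2,
\end{equation}
where $\eta_3=-\eta_1-\eta_2$. Take
$$\begin{aligned}
\xi_1&=(3,0,0),&\xi_2&=(0,4,0),&\xi_3&=(-3,-4,0),\\
X_1&=(0,-i,1),&X_2&=(i,0,1),&X_3&=(-4i,3i,5).
\end{aligned}$$
Then $\xi_1+\xi_2+\xi_3=0$, $X_j\in\ell_{\xi_j}$, and
$(|\xi_1|-|\xi_2|)\det(X_1,X_2,X_3)=12$. Define $b_j$ by Equation \eqref{PACKET}
from $X_j$ and a cutoff $\chi_j\ge0$ supported in $B(\xi_j,\delta)$ with
$\chi_j(\xi_j)>0$.

Put $f_j=D^{n_j}b_j$ in Equation \eqref{TRIAD}. Where the integrand is nonzero,
$\eta_j=\epsilon_j\lambda^{n_j}\zeta_j$ with $\epsilon_j=\pm1$ and
$|\zeta_j-\xi_j|<\delta$. Thus
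$$c_1\zeta_1+c_2\zeta_2+\zeta_3=0,\qquad
c_j=\epsilon_j\epsilon_3\lambda^{n_j}.$$
Solving the first two components of this equation gives $c_1,c_2=1+O(\delta)$.
For $\delta$ small in terms of $\lambda$, this forces $n_1=n_2=0$ and
$\epsilon_1=\epsilon_2=\epsilon_3$. In particular, the form vanishes unless
$n_1=n_2=0$.

When $n_1=n_2=0$, the two choices of the common sign give complex conjugate
contributions. The integral in Equation \eqref{TRIAD} is then
$$2\operatorname{Re}\iint\big(12+O(\delta)\big)
\chi_1(\eta_1)\chi_2(\eta_2)\chi_3(\eta_3)\,d\eta_1d\eta_2,$$
which is positive for small $\delta$. Multiplying $b_3$ by a constant gives
$\ip{\cE(b_1,b_2)}{b_3}=1$.
\end{proof}

\end{document}
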